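\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Automatic sequences, generalised polynomials and dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byszewski and Konieczny showed that an automatic sequence given by a
generalised polynomial is periodic outside a set of polylogarithmic growth.
Konieczny later showed that this set is finite. We give a short proof of the
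stronger statement.

We deduce it from the fact that a finitely valued generalised polynomial with
$f(kn)=f(n)$ is periodic. Apart from textbook material, the argument uses only
Leibman's description of the closure of a polynomial orbit on a nilmanifold.
\end{abstract}

\maketitle

\section*{Introduction}

A sequence is $k$-automatic if a finite automaton can compute its $n$-th term
from the base-$k$ expansion of $n$. A generalised polynomial is a sequence such
as $\lfloor \sqrt2\, n\lfloor\sqrt3\, n\rfloor\rfloor \bmod 10$, formed from
real polynomials by taking sums, products and integer parts. Ultimately
periodic sequences belong to both classes. Our purpose is to give a short proof
that no other sequences do.

This was conjectured by Byszewski and Konieczny \cite[Conjecture A]{BK20}.
Their main theorem \cite[Theorem C]{BK20} says that an automatic generalised
polynomial agrees with a periodic sequence outside a set $Z$ satisfying
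\begin{equation}\label{eq:BK}
  \sup_M |Z\cap[M,M+N)|=O(\log^r N)
\end{equation}
for some $r$. More precisely, $Z$ is \emph{arid}: it is a finite union of sets
whose base-$k$ expansions form a language $v_0w_1^*v_1\cdots w_r^*v_r$. They
also reduced the conjecture to the claim that the characteristic function of
the powers of $k$ is not a generalised polynomial \cite[Theorem D]{BK20}.
Konieczny proved this claim, and so obtained the following result
\cite[Theorem B]{Kon22}.

\begin{alphatheorem}\label{thm:A}
Every automatic generalised polynomial $f\colon\N_0\to\R$ is ultimately
periodic.
\end{alphatheorem}

Theorem \ref{thm:A} contains the main theorem of \cite{BK20}, because a finite
set is arid and satisfies \eqref{eq:BK} with $r=0$. It also contains
\cite[Theorem D]{BK20}, and decides which of the two alternatives there holds.

The only earlier proof that we know of occupies three papers; see
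\cite[Section 11]{AK23} for an overview. The Bergelson--Leibman representation
theorem \cite{BL07} is first used to show that $Z$ has density zero. The bound
\eqref{eq:BK} then follows from the structure theory of automatic sets together
with the main result of \cite{BK18}, which excludes shifted sets of finite sums
from sparse generalised polynomial sets. Finally, arid sets are reduced to the
powers of $k$, which are handled in \cite{Kon22} by an inductive recurrence
theorem based on the algebra of ultrafilters.

We use none of these results. Theorem \ref{thm:A} follows by the pigeonhole
principle from the next statement, which treats dense and sparse sets at once.

\begin{alphatheorem}\label{thm:B}
Let $k\geq2$ be an integer and let $f\colon\N\to\R$ be a finitely valued
generalised polynomial with $f(kn)=f(n)$ for all $n\in\N$. Then $f$ is
periodic.
\end{alphatheorem}

To see the idea, suppose that $f(n)=F(nx)$, where $x$ lies on a torus and $F$
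is piecewise polynomial. The hypothesis lets us replace $x$ with any $k^jx$,
and hence with points arbitrarily close to a point $y$ which is recurrent under
multiplication by $k$. The difficulty is that the orbit of $y$ might stay
inside the algebraic set where the pieces meet. To exclude this, we take a
polynomial of least degree which vanishes on the orbit near $y$. Minimality
forces it to be a group homomorphism, and linear algebra then gives a
contradiction. The argument is the same on a nilmanifold, and requires no
induction on the step or the dimension.

Several of the ideas are due to others. Proposition \ref{prop:rep} is a graded
variant of the theorem of Bergelson and Leibman. We prove it directly, using a
semidirect product related to the lifting constructions in
\cite[p.~31]{Fur81} and \cite[Appendix C]{GTZ12}. The plan of studying
analogues of the $\times k$ map, their recurrent points, Zariski closures of
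orbits and limits of semialgebraic sets comes from \cite{Kon22}; invariant
algebraic sets appear already in \cite{BK18}. The change of variable in Section
\ref{sec:A} is like one in \cite[Section 5]{BK20}. What we add is the reduction
to exact invariance, which survives the passage to a recurrent point, and the
least degree argument of Lemma \ref{lem:Zariski}.

\subsection*{Contents}
Section \ref{sec:background} fixes terminology and states the results we quote.
In Section \ref{sec:rep} we express generalised polynomials through dilations
of nilmanifolds. Theorem \ref{thm:B} is proved in Section \ref{sec:B} and
Theorem \ref{thm:A} in Section \ref{sec:A}. Section \ref{sec:remarks} comments
on the scope of the results.

\section{Background}\label{sec:background}

\subsection*{Notations and generalities}
We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and
$\{t\}=t-\lfloor t\rfloor$. The \emph{generalised polynomials} form the
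smallest ring of functions $\Z\to\R$ which contains the real polynomials and is
closed under $f\mapsto\lfloor f\rfloor$. We use the same name for their
restrictions to $\N$ and $\N_0$. A subset of $\R^d$ is \emph{semialgebraic} if
membership in it is determined by the signs ($+$, $-$ or $0$) of finitely many
polynomials.

\subsection*{Automatic sequences}
The \emph{$k$-kernel} of $f\colon\N_0\to\R$ consists of the sequences
$n\mapsto f(k^jn+r)$ with $j\geq0$ and $0\leq r<k^j$. We need only that a
$k$-automatic sequence has finite $k$-kernel \cite[Theorem 6.6.2]{AS03} and
takes finitely many values.

\subsection*{Graded nilmanifolds}
We work throughout in explicit coordinates.

\begin{definition}
A \emph{graded group} is a space $G=\R^d$ with a group law given by polynomials
with integer coefficients, together with \emph{weights} $w_1,\dots,w_d\in\N$
such that the \emph{dilations}
\[
  \delta_s(g)=(s^{w_1}g_1,\dots,s^{w_d}g_d),\qquad s>0,
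\]
are automorphisms. Degree and homogeneity of polynomials on $G$ are always
understood in the weighted sense, with $\deg g_i=w_i$.
\end{definition}

Examples are $(\R^d,+)$ with any weights, and the Heisenberg group with weights
$1,1,2$. The dilations grade the Lie algebra of $G$ by positive integers, so
$G$ is nilpotent. The identity $e$ is fixed by the dilations, so it is the
origin. Therefore
\[
  (gh)_i=g_i+h_i+p_i(g,h),
\]
where every monomial of $p_i$ has degree $w_i$ and involves coordinates of both
$g$ and $h$. It follows that for a polynomial $P$ of degree at most $D$ and a
fixed $g\in G$,
\begin{equation}\label{eq:degree}
  P(gh)-P(h)\ \text{ and }\ P(hg)-P(h)\ \text{ have degree less than $D$ in $h$.}
\end{equation}

Moreover, $p_i$ involves only coordinates of weight less than $w_i$. Solving
for the coordinates in order of increasing weight, we find that $\Gamma=\Z^d$
is a subgroup, and that each coset $x\in G/\Gamma$ has exactly one
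representative $\tau(x)\in[0,1)^d$. We call the compact space $X=G/\Gamma$ a
\emph{graded nilmanifold}. For $n\in\N$ we have $\delta_n\Gamma\subset\Gamma$,
so $\delta_n$ acts continuously on $X$, and
\[
  \delta_m\delta_nx=\delta_{mn}x,\qquad \delta_n(gx)=\delta_n(g)\,\delta_nx .
\]
A function $F\colon X\to\R$ is \emph{piecewise polynomial} if $[0,1)^d$ can be
partitioned into finitely many semialgebraic sets on each of which
$F\circ\tau^{-1}$ is a polynomial.

\subsection*{Dynamical systems}
A point $y$ is \emph{recurrent} for a map $T$ if $T^jy\to y$ along some
sequence $j\to\infty$. By Birkhoff's theorem, every continuous self-map of a
non-empty compact metric space has a recurrent point \cite[Chapter 1]{Fur81}.

The following is a special case of a theorem of Leibman \cite{Lei05}, which is
also an ingredient of \cite{BL07}.

\begin{theorem}[Leibman]\label{thm:Leibman}
Let $y$ be a point of a graded nilmanifold $G/\Gamma$. There exist $q\in\N$, a
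closed connected subgroup $H\subset G$ and compact $H$-orbits $Y_r$,
$r\in\Z/q\Z$, with the following property. For each infinite arithmetic
progression $A\subset\N$ contained in the residue class $r$, the closure of
$\{\delta_ny\mid n\in A\}$ is $Y_r$.
\end{theorem}

In \cite[Corollary 1.13]{GT12} this is stated, with equidistribution in place
of density, for every polynomial sequence on a nilmanifold. The sequence
$\delta_ny$ is of this kind. Indeed, let $y=b\Gamma$ and write
$b=b_1\cdots b_d$, where $b_i$ lies in the one-parameter subgroup tangent to
the $i$-th axis and the axes are ordered by weight. Then
$\delta_ny=b_1^{n^{w_1}}\cdots b_d^{n^{w_d}}\Gamma$.

Put $Y=\bigcup_rY_r$. This is the closure of $\{\delta_ny\mid n\in\N\}$, so
$\delta_nY\subset Y$ for $n\in\N$. Distinct orbits $Y_r$ are disjoint and
compact, so for each $z\in Y$ the map $H\to Y$, $h\mapsto hz$, is open. The
stabiliser of $z$ in $H$ is discrete and cocompact. By a classical theorem of
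Mal'cev, its image in the real vector space $H/[H,H]$ is a lattice
\cite[Chapter 5]{CG90}.

\begin{lemma}\label{lem:H}
We have $\delta_sH=H$ for all $s>0$.
\end{lemma}

\begin{proof}
The set of $g\in G$ with $g\,\delta_2y\in Y$ is a countable union of cosets
$Hg$, and it contains $\delta_2H$. The image of $\delta_2H$ in the manifold
$H\backslash G$ is thus countable and connected, so $\delta_2H\subset H$. Hence
the Lie algebra of $H$ is spanned by eigenvectors of $\delta_2$, and these are
eigenvectors of every $\delta_s$.
\end{proof}

\section{Generalised polynomials and dilations}\label{sec:rep}

In the representation below, multiplying the argument by $k$ corresponds to a
continuous map of the underlying space.

\begin{proposition}\label{prop:rep}
Every bounded generalised polynomial $f\colon\N\to\R$ has the form
$f(n)=F(\delta_nx)$, where $x$ is a point of a graded nilmanifold $X$ and
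$F\colon X\to\R$ is piecewise polynomial.
\end{proposition}

\begin{proof}
Let $\cB$ be the set of all sequences of the stated form. A product of graded
nilmanifolds is a graded nilmanifold, so $\cB$ is a ring containing the
constants. A piecewise polynomial function $F$ is bounded, so $\{F\}$ is again
piecewise polynomial. Thus $\cB$ is closed under taking fractional parts.

\begin{claim*}
If $u\in\cB$, then the sequence $\{nu(n)\}$ belongs to $\cB$.
\end{claim*}

We can write $u(n)=\sum_i\chi_i(n)P_i(\tau(\delta_nx))$, where the
$\chi_i\in\cB$ take only the values $0$ and $1$, and the $P_i$ are homogeneous
polynomials. Then
\[
  \{nu(n)\}=\Big\{\sum_i\chi_i(n)\,\big\{nP_i(\tau(\delta_nx))\big\}\Big\}.
\]
So we may assume that $u(n)=P(\tau(\delta_nx))$, where $P$ is homogeneous of
degree $D$ and $x=a\Gamma\in G/\Gamma$.

Let $E$ be the space of polynomials on $G$ of degree at most $D$, with their
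coefficients as coordinates. For $Q\in E$ and $h\in G$, define $Q^h\in E$ by
$Q^h(g)=Q(hg)$. Form the semidirect product $G'=G\times E$ with
\[
  (g,Q)(h,R)=(gh,\ Q^h+R),\qquad
  \delta_s(g,Q)=(\delta_sg,\ s^{D+1}Q\circ\delta_{1/s}).
\]
The group law is given by polynomials with integer coefficients. The maps
$\delta_s$ are automorphisms, because
$Q^h\circ\delta_{1/s}=(Q\circ\delta_{1/s})^{\delta_sh}$. They give weight
$D+1-j\geq1$ to the coefficient of a monomial of degree $j$. Hence $G'$ is a
graded group.

Since $P$ is homogeneous, $\delta_n(a,P^a)=(\delta_na,\,nP^{\delta_na})$. The
representative of this element in the unit cube has the form
\[
  \big(\delta_n(a)\gamma,\ nP^{\delta_n(a)\gamma}+R\big),
\]
where $\gamma\in\Gamma$ and $R$ has integer coefficients. The first component
must be $\tau(\delta_nx)$. The constant coefficient of the second is then
$nu(n)+R(e)$, and as it lies in $[0,1)$, it equals $\{nu(n)\}$. This proves the
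claim.

For $j\geq1$ we have $\{n^ju(n)\}=\{n\{n^{j-1}u(n)\}\}$, so all these sequences
lie in $\cB$. Hence so does the fractional part of any finite sum
$\sum_jn^ju_j(n)$ with $u_j\in\cB$. Such sums therefore form a ring closed
under integer parts, and this ring contains every generalised polynomial.
Finally, if $|f|<C$, then $f=2C\{(f+C)/(2C)\}-C\in\cB$.
\end{proof}

\section{Sequences invariant under a dilation}\label{sec:B}

Throughout this section, $f$ and $k$ are as in Theorem \ref{thm:B}, and
$\cK=\{1,k,k^2,\dots\}$. Write $f(n)=F(\delta_nx)$ as in Proposition
\ref{prop:rep}. By Birkhoff's theorem, the closure of
$\{\delta_Kx\mid K\in\cK\}$ contains a point $y$ which is recurrent for
$\delta_k$. Choose $K_i\in\cK$ and $\e_i\in G$ with $\delta_{K_i}x=\e_iy$ and
$\e_i\to e$. Since $f(n)=f(K_in)$, we obtain
\begin{equation}\label{eq:limit}
  f(n)=F\big(\delta_n(\e_i)\,\delta_ny\big)\qquad\text{for all $n$ and $i$.}
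\end{equation}
Let $q$, $H$ and $Y=\bigcup_r Y_r$ be associated with $y$ by Theorem
\ref{thm:Leibman}. Each point $\delta_my$ is recurrent for $\delta_k$, because
$\delta_m$ is continuous and commutes with $\delta_k$.

\subsection*{Recurrent points}
The main step is to show that the $\delta_k$-orbit of $\delta_my$ is locally
Zariski dense in its $H$-orbit.

\begin{lemma}\label{lem:Zariski}
Let $m\in\N$, $z=\delta_my$ and
\[
  S=\{h\in H\mid hz=\delta_Kz\text{ for some }K\in\cK\}.
\]
If a polynomial vanishes at all points of $S$ in some neighbourhood of $e$,
then it vanishes on $H$.
\end{lemma}

\begin{proof}
Let $P$ be a counterexample of least degree $D$, and let $U$ be a bounded open
neighbourhood of $e$ in $H$ such that $P=0$ on $S\cap U$. Since $e\in S$, we
have $D\geq1$. Call a pair $(K,u)\in\cK\times U$ a \emph{return} if
$\delta_Kz=uz$. As $z$ is recurrent and $Uz$ is open in $Y$, there are returns
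with $K$ arbitrarily large.

\smallskip
\emph{Step 1: $P$ restricts to a homomorphism $H\to\R$.}
Let $(K,u)$ be a return. Since $\delta_K(h)uz=\delta_K(hz)$, the continuous map
$h\mapsto\delta_K(h)u$ sends $S$ into $S$. It also sends $e$ into $U$. Thus the
polynomial $P(\delta_K(h)u)-K^DP(h)$ vanishes on $S$ near $e$. By
\eqref{eq:degree} its degree is less than $D$, so minimality gives
\begin{equation}\label{eq:scaling}
  P(\delta_K(h)u)=K^DP(h)\qquad\text{for all }h\in H.
\end{equation}
Divide by $K^D$ and let $K\to\infty$ along returns. Since $u$ stays bounded, we
find that $P$ agrees on $H$ with its homogeneous part of degree $D$. We may
therefore assume that $P$ is homogeneous. As $\delta_KH=H$, equation
\eqref{eq:scaling} now says that
\[
  P(hu)=P(h)\qquad\text{for all }h\in H,\ u\in S\cap U.
\]
For fixed $h\in H$, the polynomial $g\mapsto P(hg)-P(g)-P(h)$ therefore
vanishes on $S\cap U$. Its degree is less than $D$ by \eqref{eq:degree}, so it
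vanishes on $H$, as required.

\smallskip
\emph{Step 2: the contradiction.}
Write $\bar h$ for the image of $h\in H$ in $V=H/[H,H]$, and let the lattice
$L\subset V$ be the image of the stabiliser of $z$. By Lemma \ref{lem:H}, the
dilations act on $V$. In a suitable basis $\delta_s$ is diagonal with entries
$s^w$, $w\geq1$. Hence $\delta_n-1$ is invertible for $n>1$, and its inverse
tends to $0$ as $n\to\infty$. By Step 1, $P$ induces a non-zero linear form on
$V$ whose kernel $W$ is preserved by the dilations. Let $W_0$ be the real span
of $W\cap L$.

Suppose that $\delta_nz=hz$ and $\delta_{n'}z=h'z$, where $n,n'\in\N$ and
$h,h'\in H$. Then $\delta_n(h')hz=\delta_{nn'}z=\delta_{n'}(h)h'z$, and so
\begin{equation}\label{eq:commute}
  (\delta_n-1)\bar h'-(\delta_{n'}-1)\bar h\in L .
\end{equation}
Taking $n'=1$ and $h'$ in the stabiliser of $z$, we see that $\delta_n-1$ maps
$L$ into $L$, and hence $W_0$ into $W_0$, whenever $\delta_nz\in Hz$.

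Fix a return $(K,u)$ with $K>1$, and let $(K',u')$ be another such return. Both
$\bar u$ and $\bar u'$ lie in $W$, so \eqref{eq:commute} gives
$(\delta_{K'}-1)\bar u-(\delta_K-1)\bar u'\in W\cap L$. Therefore
\[
  \bar u-(\delta_{K'}-1)^{-1}(\delta_K-1)\bar u'\in W_0 .
\]
Letting $K'\to\infty$, we get $\bar u\in W_0$. Now \eqref{eq:commute} with
$(n',h')=(K,u)$ shows that
\[
  (\delta_K-1)\bar h\in W_0+L
  \qquad\text{whenever $h\in H$ and $hz=\delta_nz$ for some $n\in\N$.}
\]
By Theorem \ref{thm:Leibman}, the points $\delta_nz=\delta_{nm}y$ with
$n\equiv1\pmod q$ are dense in $Hz$, so these $h$ are dense in $H$. Thus
$W_0+L$ is dense in $V$. This is impossible: $W_0$ is a proper subspace spanned
by lattice vectors, so $L$ has discrete image in $V/W_0\neq0$.
\end{proof}

\subsection*{Stable points}
Call a point of $Y$ \emph{stable} if it has an open neighbourhood $O$ in $Y$
such that $f(n)$ takes the same value for all sufficiently large $n$ with
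$\delta_ny\in O$. Let $B$ be the open unit ball in $G=\R^d$.

\begin{lemma}\label{lem:stable}
For each $z\in Y$ there is a polynomial $R$, not identically zero on $H$, such
that $h_0z$ is stable whenever $h_0\in H\cap B$ and $R(h_0)\neq0$.
\end{lemma}

\begin{proof}
For $g\in B$ we have $\tau(gz)=g\tau(z)\gamma$, where $\gamma$ ranges over a
finite subset of $\Gamma$ and is determined by the semialgebraic condition
$g\tau(z)\gamma\in[0,1)^d$. So each set $\{g\in B\mid F(gz)=c\}$ is
semialgebraic. Let $\cP$ be a finite family of polynomials whose signs
determine these sets for the finitely many values $c$ of $f$. For $P\in\cP$,
define functions on $(0,\infty)\times H$ by
\[
  P_i(s,h)=P(\delta_s(\e_i)h).
\]
These are restrictions of polynomials of bounded degree, so they lie in a
finite-dimensional space of functions, on which we fix a norm. After passing to
a subsequence, for each $P\in\cP$ either all the $P_i$ are zero, or
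$P_i/\|P_i\|$ converges to a non-zero function $Q_P$ in this space. In the
second case, let $R_P(h)$ be the coefficient of the highest power of $s$ in
$Q_P(s,h)$ whose coefficient is not identically zero on $H$. Let $R$ be the
product of these polynomials $R_P$. It is not identically zero on $H$, since
$H$ is a connected analytic manifold.

Suppose that $h_0\in H\cap B$ and $R(h_0)\neq0$. Then there are $s_0$ and an
open neighbourhood $U\subset H\cap B$ of $h_0$ such that each $Q_P$ has
constant non-zero sign on $(s_0,\infty)\times U$. Let $n,n'>s_0$ satisfy
$\delta_ny=hz$ and $\delta_{n'}y=h'z$ with $h,h'\in U$. For large $i$, the
elements $\delta_n(\e_i)h$ and $\delta_{n'}(\e_i)h'$ lie in $B$, and every
$P\in\cP$ has the same sign at both. By \eqref{eq:limit}, $f(n)=f(n')$. So we
may take $O=Uz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We show that $f(m)=f(m')$ whenever $z=\delta_my$ and $z'=\delta_{m'}y$ lie in
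the same $H$-orbit. This gives the period $q$.

By Lemma \ref{lem:Zariski}, the polynomial $R$ of Lemma \ref{lem:stable} is
non-zero at some point of $S\cap B$. Hence, for some $K\in\cK$, the point
$\delta_Kz$ is stable and lies in $Hz$. The same holds for $z'$. Multiplying
$m$ and $m'$ by powers of $k$ does not change $f(m)$ or $f(m')$, so we may
assume that $z$ and $z'$ are stable and that $z'=hz$ with $h\in H$. Let $O$ and
$O'$ be the corresponding neighbourhoods. By recurrence, $\delta_{Km}y\in O$
for arbitrarily large $K\in\cK$, so the value attached to $O$ is $f(m)$.
Likewise, the value attached to $O'$ is $f(m')$.

Let $K\to\infty$ in $\cK$ in such a way that $\delta_Kz\to z$. The points
$z_K=\delta_{1/K}(h)z$ lie in $Y$ and satisfy
\[
  z_K\to z,\qquad \delta_Kz_K=h\,\delta_Kz\to z'.
\]
So for some $K\in\cK$ the open subset $O\cap\delta_K^{-1}(O')$ of $Y$ is
non-empty. By Theorem \ref{thm:Leibman} it contains $\delta_ny$ for arbitrarily
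large $n$. For a large such $n$,
\[
  f(m)=f(n)=f(Kn)=f(m').\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

It remains to turn a repetition in the kernel into invariance under
multiplication.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $f$ be a $k$-automatic generalised polynomial whose $k$-kernel has $N$
elements. Fix $0\leq r<k^N$ and put
\[
  f_j(n)=f\big(k^jn+(r\bmod k^j)\big),\qquad 0\leq j\leq N.
\]
For $i\leq j$ we have $f_j(n)=f_i(k^{j-i}n+c_{ij})$ for an integer
$0\leq c_{ij}<k^{j-i}$. Two of these $N+1$ sequences coincide, say $f_i=f_j$
with $i<j$. With $K=k^{j-i}$ and $c=c_{ij}$, this means that
$f_i(Kn+c)=f_i(n)$ for all $n\in\N_0$. Define $g\colon\N\to\R$ by
\[
  g(m)=\begin{cases}
    f_i\big(\frac{m-c}{K-1}\big),&\text{if }m\equiv c\pmod{K-1};\\
    0,&\text{otherwise.}
  \end{cases}
\]
In the first case the argument of $f_i$ is non-negative, since $m\geq1$ and
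$c\leq K-1$. The sequence $g$ is a finitely valued generalised polynomial,
being the product of $f_i\big(\lfloor\frac{m-c}{K-1}\rfloor\big)$ and
$\lfloor\frac{m-c}{K-1}\rfloor-\lfloor\frac{m-c-1}{K-1}\rfloor$. We have
$Km\equiv m\pmod{K-1}$ and
\[
  K\big((K-1)n+c\big)=(K-1)(Kn+c)+c,
\]
so $g(Km)=g(m)$ for all $m\in\N$. By Theorem \ref{thm:B}, $g$ is periodic.
Hence $f_i(n)=g((K-1)n+c)$ is periodic for $n\geq1$, and so is
$f(k^Nn+r)=f_i(k^{N-i}n+c_{iN})$. This holds for every $0\leq r<k^N$, so $f(n)$
is periodic for $n\geq k^N$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{Powers of an integer}
The characteristic function of $\{1,k,k^2,\dots\}$ satisfies $f(kn)=f(n)$ on
$\N$ and is not periodic. Theorem \ref{thm:B} thus shows directly that it is
not a generalised polynomial. The same reasoning applies to some sets which are
not automatic, such as the squares. Konieczny's result
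\cite[Theorem A]{Kon22} also gives information about generalised polynomial
sets which merely contain the powers of $k$; we have not recovered that
refinement.

\subsection*{Polynomial sequences}
Let $p\in\R[t]$ and $m\geq2$, and suppose that $\lfloor p(n)\rfloor\bmod m$ is
automatic. This holds in particular if $\lfloor p(n)\rfloor$ is a regular
sequence \cite[Corollary 16.1.6]{AS03}. By Theorem \ref{thm:A}, $\{p(n)/m\}$
stays in an interval of length $1/m$ along an arithmetic progression. Weyl's
equidistribution theorem then forces the non-constant coefficients of $p$ to be
rational. This is the non-trivial implication in \cite[Theorem A]{BK20}.

\subsection*{Weakly periodic sequences}
The density zero step of the original argument \cite[Theorem B]{BK20} is proved
there for the wider class of weakly periodic sequences. For automatic sequences
it is contained in Theorem \ref{thm:A}. Our proof bypasses this step and says
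nothing new about the wider class.

\end{document}
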